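\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\begin{document}

\title{On sets of lengths in Weyl algebras and enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a domain, not necessarily commutative. The set of lengths of a nonzero non-unit $a\in R$ consists of all $k$ such that $a$ is a product of $k$ irreducibles. We prove that every finite nonempty set of integers greater than one is a set of lengths in the Weyl algebra over any field $K$ of characteristic zero. This answers a question of Smertnig. The result holds for all rings $K[x][y;\delta]$ with a nonzero $K$-derivation $\delta$, and the number of factorizations of each length can be prescribed as well. If $K$ is algebraically closed, we deduce the same for the enveloping algebra of every non-abelian finite-dimensional Lie algebra.
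\end{abstract}

\maketitle

\section{Introduction}\label{1}

In what follows, a \emph{domain} is a nonzero ring with identity and without zero-divisors, and it need not be commutative. Our guiding example is the first Weyl algebra $A_1(K)=K\langle x,y\mid yx-xy=1\rangle$ over a field $K$ of characteristic zero, that is, the ring of ordinary differential operators with polynomial coefficients.

Let $R$ be a domain and let $a\in R$ be a nonzero non-unit. The set of lengths $\mathsf L(a)$ collects all $k\in\N$ for which $a$ can be written as a product of $k$ irreducibles. If all these sets are finite and nonempty, then $R$ is called a BF-domain. In that case the system $\mathcal L(R)$ of sets of lengths consists of $\{0\}$ (for units), $\{1\}$ (for irreducibles), and certain finite nonempty subsets of $\N_{\ge2}$. We call $\mathcal L(R)$ \emph{full} if all finite nonempty subsets of $\N_{\ge2}$ occur.

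In the commutative theory (see \cite{GHK06}) there are two classical instances of full systems. Kainrath \cite{Ka99} treated Krull monoids with infinite class group and prime divisors in all classes. Frisch \cite{Fr13} treated the ring of integer-valued polynomials over $\Z$. For large classes of bounded non-commutative orders, sets of lengths can be transferred to commutative Krull monoids (\cite{Sm13,Sm19}), but these methods do not apply to the Weyl algebra.

For differential operators with rational coefficients, all factorizations of an element have the same length (\cite{Or33}). With polynomial coefficients this fails, as the well-known relation
\begin{equation}\label{basic}
x\cdot y\cdot y=y\cdot(xy-1)
\end{equation}
shows. Every nonzero element of $A_1(K)$ has only finitely many factorizations up to scalars (\cite{BHL17}), and there are algorithms for computing them (\cite{GHL16}). Which sets of lengths occur has, to our knowledge, remained unknown. In a recent survey, Smertnig \cite[Section 5]{Sm26} asked whether $\mathcal L(A_1(\mathbb C))$ is full. We show that it is.

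Two factorizations in a $K$-algebra are called \emph{essentially equal} if they agree up to the order of the factors and up to nonzero scalars. Our main results are the following.

\begin{theorem}\label{theorem1}
Let $K$ be a field of characteristic zero. Let $R$ be a Weyl algebra $A_n(K)$ with $n\in\N$, or let $R=K[x][y;\delta]$ with a nonzero $K$-derivation $\delta$ of $K[x]$. For all $t\in\N$ and all integers $2\le\ell_1\le\ldots\le\ell_t$, there is an $a\in R$ having precisely $t$ essentially distinct factorizations, and their lengths are $\ell_1,\ldots,\ell_t$. In particular, $\mathcal L(R)$ is full.
\end{theorem}

Thus every rational number $q\ge1$ is the elasticity $\max\mathsf L(a)/\min\mathsf L(a)$ of some $a\in R$, and every positive integer is a gap in some set of lengths.

\begin{theorem}\label{theorem2}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over an algebraically closed field of characteristic zero. If $\mathfrak g$ is non-abelian, then the conclusions of Theorem \ref{theorem1} hold for its enveloping algebra $U(\mathfrak g)$. Thus $U(\mathfrak g)$ either is a commutative polynomial ring or has a full system of sets of lengths.
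\end{theorem}

The strategy resembles that of Zhong's work \cite{Zh19} on elasticities of commutative locally finitely generated monoids. There one multiplies a fixed element by more and more copies of an atom of least asymptotic elasticity. Along this family the extremal lengths obey linear formulas, which change only at certain thresholds, and the exponents are then tuned to reach a given elasticity. We multiply a fixed operator $P$ by more and more atoms of the factorial subring $K[x]$. Again the lengths are linear in the number of added atoms, and each new linear formula sets in at a threshold (Proposition \ref{3.3}.3). The finite generation used in \cite{Zh19} is not available here. Instead, we construct $P$ so that the thresholds are prescribed in advance and no further divisors appear.

The thresholds are produced by apparent singularities, the mechanism behind \eqref{basic}. These are familiar from the theory of Weyl closures and desingularization (\cite{Ts00,CKS16}). Lemmas \ref{2.2} and \ref{2.3} are versions of the classical indicial equation and Newton polygon arguments (\cite[Chapters 3 and 4]{PS03}). We include their proofs. Characteristic zero is used repeatedly, and we make no claim in positive characteristic.

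Section \ref{2} collects the tools. Theorem \ref{theorem1} is proved in Section \ref{3}, and Section \ref{4} deals with enveloping algebras.

\section{Background on differential operators and their arithmetic}\label{2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{z\in\Z\mid a\le z\le b\}$. Throughout, $K$ is a field of characteristic zero.

\smallskip
\noindent{\bf Arithmetic of domains.}
Let $R$ be a $K$-algebra which is a domain with unit group $K^\times$, and let $R^\bullet=R\setminus\{0\}$. A non-unit of $R^\bullet$ is an \emph{atom} (or irreducible) if it is not a product of two non-units. We call $c$ a \emph{right divisor} of $a\in R^\bullet$ if $a\in Rc$. Up to scalars, the right divisors of $a$ form a partially ordered set with least element $1$ and greatest element $a$. If $c'=bc$, then $c'$ covers $c$ if and only if $b$ is an atom. Hence the factorizations of $a$, taken up to scalars, correspond to the finite maximal chains of this set.

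A submonoid $H\subset R^\bullet$ is \emph{divisor-closed} if $bc\in H$ with $b,c\in R$ implies $b,c\in H$. In this case an element of $H$ has the same factorizations in $H$ as in $R$.

\smallskip
\noindent{\bf Differential operators.}
We put $D=K[x]$ and $F=K(x)$. By a \emph{prime} we mean a monic irreducible polynomial $\pi\in D$. Its valuation on $F$ is denoted by $\mathsf v_\pi$, and we put $\mathsf v_\infty=-\deg$. For $f\in D\setminus\{0\}$, let $\Omega(f)=\sum_\pi\mathsf v_\pi(f)$.

Every nonzero $K$-derivation of $D$ has the form $\delta=h\,\frac{d}{dx}$ with $h\in D\setminus\{0\}$. We fix $h$ and consider the rings
\[
R=D[y;\delta]\ \subset\ B=F[y;\delta],\qquad\text{in which}\quad yf=fy+\delta(f)\,.
\]
A nonzero $r\in B$ has a unique representation $r=\sum_{j=0}^nr_jy^j$ with $r_j\in F$ and $r_n\ne0$. We call $\ord(r)=n$ its \emph{order} and $\lc(r)=r_n$ its \emph{leading coefficient}. Under multiplication, orders add and leading coefficients multiply. An element $r\in R$ is \emph{primitive} if $r\notin\pi R$ for all primes $\pi$. If $r$ is primitive and $f\in F$ satisfies $fr\in R$, then $f\in D$.

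By division with remainder, every left ideal of $B$ is principal, and $\dim_FB/Br=\ord(r)$. If $\mathfrak a$ is a left ideal of $R$, then
\[
B\mathfrak a=\{f^{-1}r\mid f\in D\setminus\{0\},\ r\in\mathfrak a\}\,.
\]
Thus $\mathfrak a\mapsto B\mathfrak a$ commutes with finite sums and finite intersections.

For $\mu\in F$, we identify $B/B(y-\mu)$ with $F$, where $y$ acts by $\phi\mapsto\delta(\phi)+\mu\phi$. Considering the image of $1$ under an isomorphism, we see that
\begin{equation}\label{iso}
B/B(y-\nu)\cong B/B(y-\mu)\iff\nu-\mu=\delta(\psi)/\psi\ \text{ for some }\psi\in F^\times.
\end{equation}
For $f\in D$ and $j\in\N$ we have $f^{j+1}y^j=\big(yf-(j+1)\delta(f)\big)f^jy^{j-1}$. By induction it follows that
\begin{equation}\label{ore}
f^{n+1}r\in Rf\qquad\text{for all }r\in R\text{ of order at most }n\,.
\end{equation}
Finally, since $K$ has characteristic zero,
\begin{equation}\label{val}
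\mathsf v_\pi(\delta(\phi))=\mathsf v_\pi(\phi)-1\qquad\text{whenever }\pi\nmid h,\ \phi\in F^\times,\text{ and }\mathsf v_\pi(\phi)\ne0\,.
\end{equation}

\begin{example}\label{2.1}~

1. For $h=1$ we have $R=A_1(K)$. For $h=x$, the ring $R$ is the enveloping algebra of the non-abelian Lie algebra of dimension two.

2. Give $x$ degree $1$ and $y$ degree $\max\{1,\deg h\}$. The associated graded ring of $R$ is a commutative polynomial ring. So the degree is additive, and it vanishes only on $K^\times$. Hence $R^\times=K^\times$ and $R$ is a BF-domain. The total degree shows the same for $A_n(K)$ and for enveloping algebras.

3. Let $x_1,y_1,\ldots,x_n,y_n$ be the standard generators of $A_n(K)$. The total degree in $x_2,y_2,\ldots,x_n,y_n$ is additive, because the associated graded ring is a polynomial ring over $A_1(K)$. Therefore $A_1(K)^\bullet$ is divisor-closed in $A_n(K)^\bullet$.
\end{example}

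Two auxiliary lemmas close the section.

\begin{lemma}\label{2.2}
Let $\Theta$ be a nonzero linear differential operator in $\frac d{dx}$ with coefficients in $F$, and let $\mathsf v=\mathsf v_\pi$ or $\mathsf v=\mathsf v_\infty$. There are $c\in\Z$ and a finite set $Z\subset\Z$ such that
\[
\mathsf v(\Theta\phi)\ge\mathsf v(\phi)+c\qquad\text{for all }\phi\in F^\times,
\]
with equality whenever $\mathsf v(\phi)\notin Z$.
\end{lemma}

\begin{proof}
Let $V$ be the valuation ring of $\mathsf v$, with uniformizer $z=\pi$ or $z=1/x$. The derivation $\vartheta=(z/z')\frac d{dx}$ satisfies $\vartheta(z)=z$ and $\vartheta(V)\subset zV$. Hence, if $\phi=z^e\varepsilon$ with $\varepsilon\in V^\times$, then $\vartheta^j(\phi)\in z^e(e^j\varepsilon+zV)$ for all $j\in\N_0$.

Write $\Theta=\sum_j\theta_j\vartheta^j$ with $\theta_j\in F$, and put $c=\min_j\mathsf v(\theta_j)$. Then $\Theta\phi\in z^{e+c}(\chi(e)\varepsilon+zV)$, where $\chi=\sum_jz^{-c}\theta_jX^j\in V[X]$. The reduction of $\chi$ modulo $z$ is a nonzero polynomial over a field of characteristic zero. We let $Z$ be the set of its integer roots.
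\end{proof}

\begin{lemma}\label{2.3}
Let $Q\in B$ have order $m\ge1$. If $g\in D$ has sufficiently large degree and $\deg g-\deg\lc(Q)$ is coprime to $m$, then $B/B(Q+g)$ is a simple $B$-module.
\end{lemma}

\begin{proof}
Put $e=\deg\lc(Q)$ and $\gamma=(\deg g-e)/m$. We may suppose that $\gamma>\deg h$. We give the term $r_jy^j$ the weight $\deg r_j+j\gamma$. For a nonzero $r\in B$, let $\ini(r)\in K[X,X^{-1},Y]$ be the sum of the terms of $r$ of maximal weight, where each $r_j$ is replaced by its leading term at infinity. Since $\delta(f)$ has smaller weight than $fy$ for all $f\in F^\times$, the map $\ini$ is multiplicative.

If $\deg g$ is large, then $\ini(Q+g)=\alpha X^eY^m+\beta X^{\deg g}$ with $\alpha,\beta\in K^\times$. Suppose that $Q+g=Q'Q''$. Then $\ini(Q')$ has $Y$-degree $\ord(Q')$ and contains a monomial free of $Y$. All its monomials have the same weight, so $\gamma\ord(Q')\in\Z$. Thus $m$ divides $\ord(Q')$, and one of $Q'$ and $Q''$ is a unit of $B$.
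\end{proof}

\section{Weyl algebras and differential polynomial rings}\label{3}

We keep the notation of Section \ref{2} and work towards Theorem \ref{theorem1}. The first lemma describes the operators of order one that create the thresholds.

\begin{lemma}\label{3.1}
Let $q\in D$ be squarefree and coprime to $h$, let $\lambda\in D$, and put $u=q(y-\lambda)-\delta(q)$.
\begin{enumerate}
\item $u$ is primitive.
\item There is a $w\in R$ such that, for all $f\in D$, we have $fw\in Ru$ if and only if $q\mid f$.
\item Let $\mathfrak c$ be a left ideal of $R$ with $u\in\mathfrak c$ and $B\mathfrak c=B$, and let $r\in R$. Then $h^Nr\in\mathfrak c$ for all sufficiently large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $Y=y-\lambda$, so that $Yf=fY+\delta(f)$ for all $f\in D$.

1. By \eqref{val}, $q$ and $\delta(q)$ are coprime.

2. Choose $s\in D$ such that $q$ divides $\delta^2(q)+s\delta(q)$. Then
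\[
(Y+s)u=qY^2+sqY-\big(\delta^2(q)+s\delta(q)\big)=qw
\]
for some $w\in R$ with $\lc(w)=1$. Thus $q\mid f$ implies $fw\in Ru$. The converse follows by comparing leading coefficients.

3. We have $\mathfrak c\cap D=dD$ with $d\ne0$. Let $e=fq$ be a least common multiple of $d$ and $q$. Since $fu=Ye-\delta(e)-f\delta(q)$, the polynomial
\[
\delta(e)+f\delta(q)=\delta(eq)/q
\]
lies in $\mathfrak c$ and is therefore divisible by $d$. Suppose that a prime $\pi$ divides $d$ but not $h$. As $q$ is squarefree, we have $\mathsf v_\pi(e)=\mathsf v_\pi(d)$. Now \eqref{val} gives $\mathsf v_\pi(\delta(eq)/q)=\mathsf v_\pi(d)-1$, which is impossible. So $\mathfrak c$ contains a power of $h$, and the claim follows from \eqref{ore}.
\end{proof}

Until the end of the proof of Proposition \ref{3.3}, we fix a monic squarefree $p\in D$ coprime to $h$, an integer $k\in\N$, and non-constant monic divisors $q_1,\ldots,q_k$ of $p$, which need not be distinct. We choose a prime $\tau\nmid hp$ and polynomials $\lambda_1,\ldots,\lambda_k\in D$ such that
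\[
\deg h\le\deg\lambda_1<\ldots<\deg\lambda_k\qquad\text{and}\qquad\tau\mid\lambda_iq_i+\delta(q_i)\ \text{ for all }i\in[1,k]\,.
\]
This is possible because each $q_i$ is invertible modulo $\tau$. For $i\in[1,k]$ we put
\[
\mu_i=\lambda_i+\frac{\delta(q_i)}{q_i},\qquad u_i=q_i(y-\mu_i)\in R,\qquad S_i=B/Bu_i\,.
\]
So $u_i$ is the operator of Lemma \ref{3.1} for $(q_i,\lambda_i)$. Furthermore, we put
\[
u_0=1,\qquad I=\bigcap_{i=1}^kRu_i,\qquad\mathfrak b_J=\bigcap_{i\in J}Bu_i\quad\text{for }J\subset[1,k]\,,
\]
where $\mathfrak b_\emptyset=B$.

\begin{lemma}\label{3.2}~
\begin{enumerate}
\item The natural map $B\to\bigoplus_{i=1}^kS_i$ is surjective with kernel $BI$. The left ideals of $B$ containing $BI$ are the $\mathfrak b_J$ with $J\subset[1,k]$.
\item For all $r_1,\ldots,r_k\in R$ there are $N\in\N$ and $X\in R$ such that $X-h^Nr_i\in Ru_i$ for all $i\in[1,k]$.
\item For every prime $\pi$ and every $i\in[0,k]$, we have $I\not\subset\pi R$ and $pI\not\subset R\pi u_i$.
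\item There is a nonzero $G\in I$ with $\tau\nmid\lc(G)$.
\item If $c\in R$ and $Bc=\mathfrak b_J$ with $|J|\ge2$, then $\tau\mid\lc(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The $S_i$ are one-dimensional over $F$ and hence simple. We have $\deg(\delta(\psi)/\psi)<\deg h$ for all $\psi\in F^\times$, whereas $\deg(\mu_i-\mu_j)\ge\deg h$ for $i\ne j$. By \eqref{iso}, the $S_i$ are pairwise non-isomorphic. So every submodule of their direct sum is a sum of some of them, and both assertions follow.

2. For $j\in[1,k]$, let $\mathfrak c_j=\bigcap_{l\in[0,k]\setminus\{j\}}Ru_l$. By 1., we have $B(Ru_j+\mathfrak c_j)=B$. For large $N$, Lemma \ref{3.1}.3 yields $X_j\in\mathfrak c_j$ with $X_j-h^Nr_j\in Ru_j$. We take $X=X_1+\ldots+X_k$.

3. If $pI$ is contained in a left ideal of $R$, then so is $\delta(p)I=(yp-py)I$. Since $p$ and $\delta(p)$ are coprime, so is $I$. Thus it suffices to prove that $I\not\subset\pi R$ and $I\not\subset R\pi u_i$. By 1., there is a nonzero $r\in I$. We write $r=\pi^er'$ with $e\in\N_0$ and $r'\in R\setminus\pi R$.

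\smallskip
\noindent{\bf Case 1.} $\pi\mid h$.

Then $R\pi=\pi R$, and $R/\pi R\cong(D/\pi D)[y]$ is a domain. Since $u_j$ is primitive, an equation $\pi b'=bu_j$ in $R$ forces $b\in\pi R$ and hence $b'\in Ru_j$. Therefore $r'\in I\setminus\pi R$. As $R\pi u_i\subset\pi R$, both claims follow.

\smallskip
\noindent{\bf Case 2.} $\pi\nmid h$.

If $e\ge1$, then $yr=\pi^{e-1}\big(\pi yr'+e\delta(\pi)r'\big)$, and the second factor is not in $\pi R$. Repeating this step, we get $y^er\in I\setminus\pi R$.

For $j\in[1,k]\setminus\{i\}$, put $\mathfrak c_j'=\mathfrak c_j\cap R\pi u_i$, with $\mathfrak c_j$ as in 2. Then $B\mathfrak c_j'=B\mathfrak c_j$. So, for large $N$, Lemma \ref{3.1}.3 yields $X_j\in\mathfrak c_j'$ with $X_j-h^Nu_i\in Ru_j$. The element
\[
h^Nu_i-\sum_{j\in[1,k]\setminus\{i\}}X_j
\]
lies in $I$ and is congruent to $h^Nu_i$ modulo $R\pi u_i$. It is not in $R\pi u_i$, because $h^N\notin R\pi$.

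\smallskip
For the last two parts, let $O\subset F$ be the valuation ring of $\tau$. Note that $\delta(O)\subset O$, $q_i\in O^\times$, and $\mu_i\in\tau O$ for all $i\in[1,k]$.

4. As $q_i\in O^\times$, each $O$-module $O\otimes_D(R/Ru_i)$ is generated by the class of $1$. The module $O\otimes_D(R/I)$ embeds in their direct sum, so it is finitely generated. Hence, for some $n$, the class of $y^n$ is an $O$-linear combination of the classes of $1,y,\ldots,y^{n-1}$. Clearing denominators gives $G$.

5. We identify $\bigoplus_{i\in J}S_i$ with $F^J$ and put $v=(1,\ldots,1)$. Then $O^J$ is an $R$-submodule, $cv=0$, and $\ord(c)=|J|$. By 2., the set $Rv$ contains each standard basis vector multiplied by a power of $h$. Hence $Rv$ spans $O^J$ over $O$.

Suppose that $\tau\nmid\lc(c)$. Then the $O$-span of $v,yv,\ldots,y^{|J|-1}v$ is stable under $y$, so it equals $O^J$. Thus these $|J|$ vectors form a basis modulo $\tau$. This is impossible, because $|J|\ge2$ and $yv=(\mu_i)_{i\in J}\in\tau O^J$.
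\end{proof}

\begin{proposition}\label{3.3}
There is a $P\in R$ of order at least three with the following properties.
\begin{enumerate}
\item For all $f\in D$ and $i\in[1,k]$, we have $fP\in Ru_i$ if and only if $q_i\mid f$.
\item Up to scalars, the right divisors of $pP$ in $R$ are $1,u_1,\ldots,u_k$, and the elements $fP$, where $f\in D$ divides $p$.
\item For every monic divisor $f$ of $p$,
\[
\mathsf L(fP)=\{\Omega(f)+1\}\cup\{\Omega(f)-\Omega(q_i)+2\mid i\in[1,k]\text{ with }q_i\mid f\}\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\in[1,k]$, let $w_i$ be the element attached to $u_i$ by Lemma \ref{3.1}.2. By Lemma \ref{3.2}.2, there are $N_0\in\N$ and $P_0\in R$ such that $P_0-h^{N_0}w_i\in Ru_i$ for all $i\in[1,k]$. Since $q_i$ is coprime to $h$, every $P\in P_0+I$ has Property 1. We choose $P$ in this coset in two steps.

\medskip
\noindent{\bf Step 1.} \emph{Excluding polynomial factors.}

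Let $G$ be as in Lemma \ref{3.2}.4, and let $\Sigma$ be the finite set of primes dividing $hp\lc(G)$. Note that $\tau\notin\Sigma$. Let $\mathcal U$ be the finite family of $K$-subspaces
\[
\pi R\qquad\text{and}\qquad\{r\in R\mid pr\in R\pi u_i\},\qquad\text{where }\pi\in\Sigma\text{ and }i\in[0,k]\,.
\]
By Lemma \ref{3.2}.3, no member of $\mathcal U$ contains $I$. An affine space over an infinite field is not a finite union of proper affine subspaces. So there is a $P'\in P_0+I$ lying in no member of $\mathcal U$.

Choose $l\in\N$ such that $n=l+\ord(G)$ exceeds both $\ord(P')$ and $k+1$. Each member of $\mathcal U$ contains $P'+\alpha y^lG$ for at most one $\alpha\in K$. Hence there is an $\alpha\in K^\times$ such that
\[
P_1=P'+\alpha y^lG\in P_0+I
\]
lies in no member of $\mathcal U$. We have $\ord(P_1)=n\ge k+2$ and $\lc(P_1)=\alpha\lc(G)$.

\medskip
\noindent{\bf Step 2.} \emph{Controlling the divisors in $B$.}

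By Lemma \ref{3.2}.1, there is an $E\in I$ of order $k$ with $BE=BI$. By Property 1 we have $P_1\in Bu_i$ for all $i\in[1,k]$. Hence $P_1=QE$ for some $Q\in B$ of order $n-k$. We consider
\[
P=P_1+gE=(Q+g)E,\qquad\text{where}\quad g=x^e\prod_{\pi\in\Sigma}\pi^N\quad\text{with }e,N\in\N\text{ and }N>k\,.
\]
Then $P\in P_0+I$, $\ord(P)=n$, and $\lc(P)=\lc(P_1)$. For each $i\in[0,k]$, we have $E=r_iu_i$ with $r_i\in R$ of order at most $k$. So \eqref{ore} shows that $gE$ lies in every member of $\mathcal U$. Consequently, $P$ lies in none of them.

\medskip
\noindent{\bf Claim A.} If $N$ is sufficiently large and then $e$ is sufficiently large, no submodule of $B/BP$ is isomorphic to one of $S_1,\ldots,S_k$.

\smallskip
\noindent{\it Proof of {\bf Claim A}.} It suffices to treat one $i\in[1,k]$. The rules
\[
\phi*f=\phi f\quad(f\in F)\qquad\text{and}\qquad\phi*y=\lambda_i\phi-\delta(\phi)
\]
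make $F$ a right $B$-module. For a nonzero $r\in R$, the map $\phi\mapsto\phi*r$ is a differential operator in $\frac d{dx}$ of order $\ord(r)$. Its coefficients lie in $D$, and its leading coefficient is $(-h)^{\ord(r)}\lc(r)$. Let $\Theta_1$ and $\Theta_2$ be the operators belonging to $P_1$ and $E$. For each valuation $\mathsf v$, let $c_1(\mathsf v),Z_1(\mathsf v)$ and $c_2(\mathsf v),Z_2(\mathsf v)$ be given by Lemma \ref{2.2} for $\Theta_1$ and $\Theta_2$. These data do not depend on $g$. We require that
\[
N>c_1(\mathsf v_\pi)-c_2(\mathsf v_\pi)\ \text{ for all }\pi\in\Sigma\qquad\text{and}\qquad\deg g>c_2(\mathsf v_\infty)-c_1(\mathsf v_\infty)\,.
\]

Suppose that $Bc/BP\cong S_i$ for some right divisor $c$ of $P$ in $B$. After multiplying $c$ from the left by an element of $F^\times$, we have $P=(y-\nu)c$ with $\nu\in F$. Then $B/B(y-\nu)\cong S_i$. By \eqref{iso}, there is a $\phi\in F^\times$ with $\nu=\lambda_i-\delta(\phi)/\phi$. This means that $\phi*(y-\nu)=0$, whence
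\begin{equation}\label{adjoint}
0=\phi*P=\Theta_1(\phi)+\Theta_2(g\phi)\,.
\end{equation}

Let $\pi\notin\Sigma$. Then $\pi\nmid h\lc(P)$. If $\mathsf v_\pi(\phi)<0$, then the term containing the $n$th derivative of $\phi$ would give $\mathsf v_\pi(\phi*P)=\mathsf v_\pi(\phi)-n$, contradicting \eqref{adjoint}. Hence $\mathsf v_\pi(\phi)\ge0$.

Let $\pi\in\Sigma$. If $\mathsf v_\pi(\phi)\notin Z_1(\mathsf v_\pi)$, then
\[
\mathsf v_\pi(\Theta_1(\phi))=\mathsf v_\pi(\phi)+c_1(\mathsf v_\pi)<\mathsf v_\pi(\phi)+N+c_2(\mathsf v_\pi)\le\mathsf v_\pi(\Theta_2(g\phi))\,,
\]
again contradicting \eqref{adjoint}. Hence $\mathsf v_\pi(\phi)\in Z_1(\mathsf v_\pi)$. It follows that $\deg\phi=\sum_\pi\mathsf v_\pi(\phi)\deg\pi$ has a lower bound independent of $g$.

On the other hand, if $\mathsf v_\infty(g\phi)\notin Z_2(\mathsf v_\infty)$, then
\[
\mathsf v_\infty(\Theta_2(g\phi))=\mathsf v_\infty(\phi)-\deg g+c_2(\mathsf v_\infty)<\mathsf v_\infty(\phi)+c_1(\mathsf v_\infty)\le\mathsf v_\infty(\Theta_1(\phi))\,,
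\]
which contradicts \eqref{adjoint} once more. So $\deg g+\deg\phi$ lies in a finite set independent of $g$. For large $e$, this is incompatible with the lower bound for $\deg\phi$. This proves {\bf Claim A}.

\medskip
We now fix $N$ and $e$ as in {\bf Claim A}. By Lemma \ref{2.3}, we may choose $e$ such that, in addition, the submodule
\[
T=BE/BP\cong B/B(Q+g)
\]
of $B/BP$ is simple. A nonzero submodule of $B/BP$ that does not contain $T$ meets $T$ trivially. It therefore embeds in $B/BE\cong\bigoplus_iS_i$ and contains a copy of some $S_i$, which is impossible. Together with Lemma \ref{3.2}.1, this shows that
\begin{equation}\label{lattice}
\text{the left ideals of $B$ containing $P$ are $BP$ and the $\mathfrak b_J$ with $J\subset[1,k]$.}
\end{equation}

It remains to verify Properties 2 and 3.

\medskip
2. By Property 1, the listed elements are right divisors of $pP$. Conversely, let $pP=bc$ with $b,c\in R$. Then $\lc(c)$ divides $p\lc(P)$, so all primes dividing $\lc(c)$ lie in $\Sigma$. In particular, $\tau\nmid\lc(c)$. By \eqref{lattice} and Lemma \ref{3.2}.5, either $Bc=Bu_i$ for some $i\in[0,k]$ or $Bc=BP$.

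In the first case, $c=fu_i$ with $f\in D$, because $u_i$ is primitive. A prime $\pi$ dividing $f$ would lie in $\Sigma$ and satisfy $pP\in R\pi u_i$. This is excluded, since $P$ lies in no member of $\mathcal U$. Thus $f\in K^\times$.

In the second case, we note that $P$ is primitive. Indeed, $P\in\pi R$ would imply $\pi\mid\lc(P)$ and hence $\pi R\in\mathcal U$. So $c=fP$ with $f\in D$, and $p=bf$ shows that $f$ divides $p$.

\medskip
3. The right divisors of $fP$ are among those of $pP$. By 1. and 2., and since no $q_i$ is constant, the covering relations between the right divisors of $pP$ are as follows:
\begin{itemize}
\item $1$ is covered precisely by $P$ and by $u_1,\ldots,u_k$;
\item $u_i$ is covered precisely by $q_iP$, for $i\in[1,k]$;
\item $f'P$ is covered precisely by the elements $\pi f'P$, where $\pi$ is a prime with $\pi f'\mid p$.
\end{itemize}
Write $q_iP=b_iu_i$ with $b_i\in R$. Then $P$, the $u_i$, and the $b_i$ are atoms. Up to scalars, the factorizations of $fP$ are
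\begin{equation}\label{list}
\Big(\prod_{\pi\mid f}\pi\Big)\cdot P\qquad\text{and}\qquad\Big(\prod_{\pi\mid f/q_i}\pi\Big)\cdot b_i\cdot u_i\quad\text{for those }i\text{ with }q_i\mid f\,,
\end{equation}
where the primes may be arranged in any order. Counting the factors gives the formula.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem1}]
By Example \ref{2.1}, it suffices to consider $R=K[x][y;\delta]$. If $t=1$, we take $a=x^{\ell_1}$. All its factors have order zero, so its factorization is essentially unique.

Let $t\ge2$, and put $k=t-1$ and $s=\ell_t-1$. For $i\in[1,k]$, the integer $d_i=s+2-\ell_i$ lies in $[1,s]$. We choose distinct primes $\pi_1,\ldots,\pi_s$ not dividing $h$, and we apply Proposition \ref{3.3} with
\[
p=\pi_1\cdot\ldots\cdot\pi_s\qquad\text{and}\qquad q_i=\pi_1\cdot\ldots\cdot\pi_{d_i}\quad\text{for }i\in[1,k]\,.
\]
By \eqref{list}, every factorization of $a=pP$ is essentially equal to one of
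\[
\pi_1\cdot\ldots\cdot\pi_s\cdot P\qquad\text{and}\qquad\pi_{d_i+1}\cdot\ldots\cdot\pi_s\cdot b_i\cdot u_i\quad(i\in[1,k])\,.
\]
Their lengths are $s+1=\ell_t$ and $s-d_i+2=\ell_i$. Since $\ord(P)\ge3$, the first of them has no factor of order one, and in each of the others $u_i$ is the only factor of order one. The $S_i$ are pairwise non-isomorphic, so no two of the $u_i$ are proportional. Hence these $t$ factorizations are essentially distinct.

Finally, $R$ is a BF-domain by Example \ref{2.1}.2, and we conclude that $\mathcal L(R)$ is full.
\end{proof}

\section{Enveloping algebras}\label{4}

Let $\mathfrak g$ be a Lie algebra over $K$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\mathfrak g)$ is a BF-domain with unit group $K^\times$. The \emph{Heisenberg algebra} $\mathfrak n$ is the Lie algebra with basis $x,y,z$, where $[y,x]=z$ and $z$ is central.

\begin{lemma}\label{4.1}~
\begin{enumerate}
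\item If $\mathfrak h\subset\mathfrak g$ is a subalgebra, then $U(\mathfrak h)^\bullet$ is divisor-closed in $U(\mathfrak g)^\bullet$.
\item $U(\mathfrak n)^\bullet$ has a divisor-closed submonoid which is isomorphic to $A_1(K)^\bullet$ by an isomorphism fixing the scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extend a basis of $\mathfrak h$ to an ordered basis of $\mathfrak g$. Give the basis elements in $\mathfrak h$ degree $0$ and the others degree $1$. This defines a filtration of $U(\mathfrak g)$ whose part of degree $0$ is $U(\mathfrak h)$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded ring is $U(\mathfrak h\ltimes\mathfrak g/\mathfrak h)$, where $\mathfrak g/\mathfrak h$ is regarded as an abelian ideal. This ring is a domain. So the degree is additive, and the claim follows.

2. We grade $U=U(\mathfrak n)$ by $\deg x=\deg z=1$ and $\deg y=0$. Let $H$ be the set of homogeneous elements outside $zU$. The element $z$ is central, $U/zU\cong K[x,y]$ is a domain, and factors of a nonzero homogeneous element of a graded domain are homogeneous. Hence $H$ is a divisor-closed submonoid of $U^\bullet$. Its elements of degree $d$ are the sums $\sum_{j=0}^dx^jz^{d-j}c_j(y)$ with $c_j\in K[y]$ and $c_d\ne0$. Therefore the homomorphism $U\to U/(z-1)U=A_1(K)$ maps $H$ bijectively onto $A_1(K)^\bullet$.
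\end{proof}

The next theorem does not require $K$ to be algebraically closed or $\mathfrak g$ to be finite-dimensional.

\begin{theorem}\label{4.2}
Suppose that $\mathfrak g$ contains a non-abelian subalgebra of dimension two or a subalgebra isomorphic to $\mathfrak n$. Then the conclusions of Theorem \ref{theorem1} hold for $U(\mathfrak g)$.
\end{theorem}

\begin{proof}
By Example \ref{2.1}.1 and Lemma \ref{4.1}, the monoid $U(\mathfrak g)^\bullet$ contains a divisor-closed copy of $R^\bullet$, where $R=K[x][y;h\frac d{dx}]$ with $h=x$ or $h=1$. Now we apply Theorem \ref{theorem1} to $R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem2}]
If $\mathfrak g$ is abelian, then $U(\mathfrak g)$ is a commutative polynomial ring. Let $\mathfrak g$ be non-abelian.

Suppose that $\mathfrak g$ is not nilpotent. By Engel's theorem, some $\operatorname{ad}y$ is not nilpotent. As $K$ is algebraically closed, it has a nonzero eigenvalue. Then $y$ and a corresponding eigenvector span a non-abelian subalgebra of dimension two.

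Suppose that $\mathfrak g$ is nilpotent. Choose a non-central $x$ in the second term of the upper central series, and choose $y$ with $z=[y,x]\ne0$. Then $z$ is central, and $x,y,z$ span a subalgebra isomorphic to $\mathfrak n$.

In both cases Theorem \ref{4.2} applies.
\end{proof}

\end{document}
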